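# The competitive ratio under budget and ROI constraints is Θ(√α)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castiglioni, Celli and Kroer gave a bandit algorithm for one budget and one return-on-investment (ROI) constraint. It has no regret on stochastic inputs and competitive ratio α/(1+α) on adversarial inputs, where α is the unknown Slater parameter. Later work showed that this ratio is optimal for general constraints. We show that for budget and ROI constraints the optimal best-of-both-worlds ratio is Θ(√α), uniformly in the budget. For every per-round budget ρ and every α ≤ (ρ/44)², it is exactly 2√α − α. The additive errors and the ROI violation are Õ(√T) and do not depend on α.

## 1. Model and previous results

We use the model of [1]. There are $T$ rounds, an action set $\mathcal X$, and a budget $\rho T$ with $\rho\in(0,1]$. Round $t$ has reward and cost functions $f_t,c_t:\mathcal X\to[0,1]$, which vanish at a void action $\varnothing$. The learner plays $x_t$ and then sees only $f_t(x_t)$ and $c_t(x_t)$.

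Let $F_n$ and $C_n$ be its total reward and cost after $n$ rounds. The budget constraint $C_T\le\rho T$ is hard. The ROI constraint $C_T\le F_T$ may be violated by $o(T)$.

The pairs $(f_t,c_t)$ are drawn independently from distributions fixed in advance. In the *stochastic* setting these distributions are identical. In the (oblivious) *adversarial* setting they are point masses.

A *policy* $\pi$ is a distribution on $\mathcal X$, with mean reward $\bar f_t(\pi)$ and mean cost $\bar c_t(\pi)$. Put $V(\pi)=\sum_t\bar f_t(\pi)$ and $C(\pi)=\sum_t\bar c_t(\pi)$. The benchmark of [1] and its unconstrained variant are
$$\mathrm{OPT}=\sup\{V(\pi): C(\pi)\le\rho T,\ C(\pi)\le V(\pi)\},\qquad \mathrm{OPT}_{\rm unc}=\sup_\pi V(\pi).$$
The *Slater parameter*, which the learner does not know, is
$$\sup_\pi\min_t\min\{\rho-\bar c_t(\pi),\ \bar f_t(\pi)-\bar c_t(\pi)\}.$$

**Previous results.** Let the Slater parameter be $\alpha>0$.

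- Castiglioni, Celli and Kroer [1] obtain $\tilde O(\sqrt T)$ stochastic regret and adversarial ratio $\alpha/(1+\alpha)$. The same ratio was obtained in [5] for known $\alpha$. The errors in [1] grow with $1/\alpha$, and the algorithm needs weakly adaptive regret minimizers.
- Bernasconi, Castiglioni and Celli [2] extend this to general long-term constraints and prove that $\alpha/(1+\alpha)$ is tight for that class.
- Bernasconi, Castiglioni, Celli and Fusco [3] obtain errors $\tilde O(\sqrt{KT})$ free of $\alpha$, for $K$ actions and soft constraints. They need no Slater condition in the stochastic case. Their ratio is again $\alpha/(1+\alpha)$, with $\alpha$ defined over pure actions.
- Chiefari, Stradi, Castiglioni and Marchesi [4] obtain the same ratio against the dynamic optimum when each input is seen before acting.

To our knowledge, no better ratio was known for budget and ROI constraints. The lower bound of [2] does not apply to them, because the ROI constraint contains the reward.

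## 2. Results

We use an assumption weaker than Slater's condition. Fix $D\ge1$. An instance has **margin** $\alpha\in(0,\rho]$ if some policy $\pi^\circ$ satisfies
$$\sum_{t\in I}\big(\bar f_t(\pi^\circ)-\bar c_t(\pi^\circ)\big)\ge\alpha|I|-D\quad\text{for every interval } I.\tag{1}$$
Slater parameter $\alpha$ implies margin $\alpha$ with $D=1$, which is the main case. The relaxed assumption of [1], an average margin $\alpha$ on every window of $L$ rounds, implies (1) with $D=2L$.

The algorithm uses an ordinary **base learner** as a black box. We assume that against adaptively chosen gains $\gamma_t:\mathcal X\to[-1,1]$, with probability at least $1-\delta/(12T)$,
$$\sum_{t\le n}\big(\gamma_t(\pi)-\gamma_t(x_t)\big)\le R\quad\text{for all } n\le T\text{ and all }\pi.$$
For $K$ actions, EXP3.P gives $R=O(\sqrt{KT\ln(KT/\delta)})$ [12, Ch. 3]. Its fixed-horizon guarantee covers all $n$, since an adversary may switch to zero gains once the regret exceeds $R$. Set
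$$A=\max\{R,\ \sqrt{T\ln(16T/\delta)},\ \sqrt{DT}\},\qquad \Delta=200A\ln(2T),\qquad \kappa_0=2\sqrt\alpha-\alpha .$$

**Theorem 1.** Let $\delta\in(0,1)$. There is an algorithm, given $T,\rho,\delta,R,D$ but not $\alpha$, that never exceeds the budget and satisfies the following with probability at least $1-\delta$.

**(a)** $C_n-F_n\le\Delta$ for all $n\le T$.

**(b)** In the stochastic setting, $F_T\ge\mathrm{OPT}-4\Delta/\rho$.

**(c)** If the instance has margin $\alpha$, then
$$F_T\ge\max\Big\{\kappa\cdot\mathrm{OPT},\ \ \min\Big\{\rho,\frac{4\alpha}{(1+\alpha)^2}\Big\}\mathrm{OPT}_{\rm unc},\ \ \alpha T\Big\}-\frac{4\Delta}{\rho},$$
where
$$\kappa=\begin{cases}2\sqrt\alpha-\alpha&\text{if }\rho\ge\min\{1,44\sqrt\alpha\},\\ 1-(1+\sqrt\alpha)^{-2}\ \ (\ge 2\sqrt\alpha-3\alpha)&\text{if }\rho\le\sqrt\alpha/3,\\ \sqrt\alpha/3&\text{otherwise.}\end{cases}$$

Parts (a) and (b) need no margin. Part (c) beats $\alpha/(1+\alpha)$ against both benchmarks, for all $0<\alpha\le\rho$.

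**Corollary 2.** If (b) is not required, one can achieve (a) and $F_T\ge\min\{\rho,\kappa_0\}\,\mathrm{OPT}-4\Delta$ for every $\rho$.

For the converse, fix $\rho$ and consider deterministic instances with five actions.

- An algorithm is *admissible* if it respects the budget and, for every $\varepsilon>0$, has $\mathbb E[C_T-F_T]\le o(T)$ uniformly over instances with Slater parameter at least $\varepsilon$. This expresses that it is not told $\alpha$.
- It is *no-regret* if its expected regret is $o(T)$ on each time-invariant instance with positive Slater parameter.
- Its ratio $r(\alpha)$ is the supremum of the $r$ such that $\mathbb E F_T\ge r\cdot\mathrm{OPT}-o(T)$ on all instances with Slater parameter $\alpha$.

**Theorem 3.** Let $0<\alpha\le\rho$ and $\alpha<1$. Every admissible algorithm satisfies the following, even if it sees $(f_t,c_t)$ before acting.

**(a)** If $\rho\ge\sqrt\alpha$, then $r(\alpha)\le\kappa_0$.

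**(b)** If it is no-regret and $\rho\le\sqrt\alpha$, then $r(\alpha)<\kappa_0$.

**(c)** If it is no-regret and $\rho=\frac32\sqrt\alpha$, then $r(\alpha)\le(\frac{15}8+o(1))\sqrt\alpha$ as $\alpha\to0$.

**(d)** Its ratio against $\mathrm{OPT}_{\rm unc}$ is at most $4\alpha/(1+\alpha)^2$.

Thus the optimal best-of-both-worlds ratio always lies between $\sqrt\alpha/3$ and $2\sqrt\alpha-\alpha$. It equals $2\sqrt\alpha-\alpha$ when $\rho\ge\min\{1,44\sqrt\alpha\}$. Without the stochastic requirement, the optimal ratio equals $2\sqrt\alpha-\alpha$ whenever $\rho\ge\kappa_0$.

We do not determine the leading constant in the window $\sqrt\alpha/3<\rho<44\sqrt\alpha$. It is 2 outside the window, and Theorem 3(c) shows that it drops below 2 inside.

**Main ideas.** The analysis in [1] compares the learner with a fixed mixture of a benchmark policy $\pi$ and the safe policy $\pi^\circ$. We use the mixture $(\pi+\mu_t\pi^\circ)/(1+\mu_t)$, which moves with the ROI multiplier $\mu_t$. Ignore the budget, and let $f,c$ be the reward and cost of $\pi$ in round $t$. The Lagrangian value of the mixture is at least
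$$(f-c)+\frac{c}{1+\mu_t}+\alpha\mu_t\ \ge\ (f-c)+\kappa_0c .$$
The coefficient of $f-c$ does not depend on $t$. We can therefore sum over rounds and use that $\pi$ meets the ROI constraint in aggregate.

The budget obstructs this argument, because a learner that paces its spending may collect only about a $\rho$ fraction of the benchmark's surplus $f-c$. We put that surplus in a reserve and release it only at good exchange rates.

Several ingredients have precedents. Exponential multipliers appear in [6], and deductions from the dual state that pay for primal regret appear in [7]. Comparators rescaled round by round are used for budgets in [8]. The release rule follows one-way trading [9]. Weighted sharing of rounds among learners is in the spirit of [10]. The lower bounds use common-prefix instances, as in [11].

## 3. The algorithm

The algorithm runs the process below until less than one unit of budget remains, and plays $\varnothing$ afterwards. Let
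$$\eta=\frac1{80A},\qquad \chi(z)=\frac12\sqrt{Tz}+\frac{7z}{\rho},\qquad G_{\max}=\frac{\rho^2T}{10}.$$
Start with multipliers $\lambda_1=\mu_1=\frac12$, scale $H_1=1$, counters $S_0=G_0=0$, and six copies of the base learner. In round $t$:

1. **Price.** Let $p_t=(\lambda_t+\mu_t)/(1+\mu_t)$ and $\ell_t=f_t-p_tc_t$. The round is *low* if $p_t\le1$ (equivalently $\lambda_t\le1$), *high* if $1<p_t\le1/\rho$, and *idle* otherwise.

2. **Deposit.** Let $s_t=p_t-1$ in a high round and $s_t=0$ otherwise. Put $S_t=S_{t-1}+s_t$.

3. **Withdrawal.** Let $u_t=1$ if one of the following holds, and $u_t=0$ otherwise:
   - (i) $\mu_t\ge2/\rho$ and $G_{t-1}<S_{t-1}$;
   - (ii) $G_{t-1}+\mu_t\le G_{\max}$ and $\mu_tS_{t-1}\ge\chi(G_{t-1}+\mu_t)$.

   Put $G_t=G_{t-1}+\mu_tu_t$.

4. **Action.** Define the weight vector
$$w_t=\begin{cases}\big(1-\lambda_t,\ \lambda_t,\ (1-\lambda_t)\mu_t,\ \lambda_t\mu_t,\ 0,\ 0\big)&\text{low},\\ \big(0,\ 0,\ 0,\ 0,\ 1/p_t,\ 1-1/p_t\big)&\text{high},\\ 0&\text{idle.}\end{cases}$$
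With probability $w_{t,i}/(1+\mu_t)$, set $I_t=i$ and let learner $i$ choose $x_t$. Only that learner is updated, with gain $(1+\mu_t)\ell_t(x_t)/(2H_t)$. With the remaining probability, set $I_t=0$ and play $\varnothing$.

5. **Multipliers.** Put
$$g_t=c_t(x_t)-\rho,\qquad h_t=c_t(x_t)-f_t(x_t)+\rho s_t-u_t,$$
and let $\lambda'=\lambda_t(1+\eta g_t)$ and $\mu'=\mu_t(1+\eta h_t)$. If $\lambda'+\mu'\le H_t$, set $(\lambda_{t+1},\mu_{t+1},H_{t+1})=(\lambda',\mu',H_t)$. Otherwise set this triple to $(\lambda'/2,\mu'/2,2H_t)$ and restart all six learners.

The reserve receives $\rho s_t$ and pays out $u_t$. The counter $G_t$ is the total Lagrangian value of the withdrawals.

An *epoch* is a maximal interval on which $H_t$ is constant. We have $|g_t|\le1$, $|h_t|\le2$ and $\eta\le1/80$. By induction, the multipliers are positive and $\lambda_t+\mu_t\le H_t$. Hence $(1+\mu_t)\ell_t$ takes values in $[-H_t,2H_t]$, and the gains lie in $[-1,1]$.

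## 4. Accounting, feasibility and stochastic regret

Theorem 1 is trivial if $\Delta\ge T$, so assume $\Delta<T$. In particular, $120A<T$.

We analyse the process run for all $T$ rounds **without** the budget stop. From here to the end of the proof of Theorem 1, $F_n$ and $C_n$ refer to that process. Inequality (4) accounts for the stop.

A *comparator* is a tuple $\boldsymbol\pi=(\pi_1,\dots,\pi_6)$ of policies. Write $\bar\ell_t=\bar f_t-p_t\bar c_t$ and
$$\Lambda_t(\boldsymbol\pi)=b_t+\sum_{i=1}^6w_{t,i}\bar\ell_t(\pi_i),\qquad b_t=\rho(\lambda_t-\mu_ts_t).$$
Since $\lambda_t=p_t+\mu_t(p_t-1)$, we have $b_t=\rho\lambda_t$ in low rounds, $b_t=\rho p_t$ in high rounds, and $b_t>1$ in idle rounds.

**Lemma 4.** Fix at most eight comparators in advance. With probability at least $1-\delta$, each of them satisfies, for all $n\le T$,
$$F_n\ge G_n+\sum_{t\le n}\Lambda_t(\boldsymbol\pi)+10AH_{n+1}-120A.\tag{2}$$

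*Proof.* Expanding the definitions gives
$$f_t(x_t)=(1+\mu_t)\ell_t(x_t)+b_t+\mu_tu_t+(\lambda_tg_t+\mu_th_t).\tag{3}$$

Let $W_t=\lambda_t+\mu_t$. Then $\eta(\lambda_tg_t+\mu_th_t)=\lambda'+\mu'-W_t$. A restart removes from $\lambda'+\mu'$ more than $H_t/2=(H_{t+1}-H_t)/2$. Telescoping gives
$$\sum_{t\le n}(\lambda_tg_t+\mu_th_t)\ge\frac1\eta\Big(W_{n+1}-1+\frac{H_{n+1}-1}2\Big)\ge40AH_{n+1}-120A.$$

At most $6T$ learners are used, so with probability at least $1-\delta/2$ they all meet their guarantee. Put $\pi_0=\varnothing$. On every prefix of the epoch of scale $H$, we then have
$$\sum_t(1+\mu_t)\big(\ell_t(\pi_{I_t})-\ell_t(x_t)\big)\le6\cdot2HR\le12HA.$$

Now fix $H\in\{2^0,\dots,2^{T-1}\}$. Given the past, $I_t$ is independent of $(f_t,c_t)$. Hence the variables
$$\mathbf 1[H_t=H]\Big((1+\mu_t)\ell_t(\pi_{I_t})-\sum_iw_{t,i}\bar\ell_t(\pi_i)\Big)$$
are martingale differences, each with conditional range of length at most $3H$. By the maximal Azuma–Hoeffding inequality, their partial sums stay above $-3HA$ except with probability $e^{-2A^2/T}\le\delta/(16T)$. A union bound over scales and comparators costs $\delta/2$.

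The scales of the epochs meeting $[1,n]$ sum to at most $2H_{n+1}$. The regret and martingale errors therefore total at most $30AH_{n+1}$. Summing (3) proves (2). ∎

We use two comparators in this section and at most six in the next. All are determined by the input distributions. From now on, assume the event of Lemma 4.

**Lemma 5 (the reserve is solvent).** For all $n$, $\ \sum_{t\le n}u_t\le\rho S_n+1$.

*Proof.* Suppose rule (i) fires $N\ge1$ times up to round $n$. Just before its last firing, in round $t$, we have $2(N-1)/\rho\le G_{t-1}<S_n$. So $N\le\rho S_n/2+1$.

If rule (ii) fires in round $t\le n$, then, since $\chi$ is increasing,
$$1\le\frac{S_n\mu_t}{\chi(G_t)}\le S_n\int_{G_{t-1}}^{G_t}\frac{dz}{\chi(z)}.$$
These integration intervals do not overlap and lie in $[0,G_{\max}]$. Substituting $z=Ty^2$ gives
$$\int_0^{G_{\max}}\frac{dz}{\chi(z)}=\frac{2\rho}{7}\ln\Big(1+\frac{14}{\sqrt{10}}\Big)<0.49\rho .$$
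So rule (ii) fires at most $\rho S_n/2$ times. ∎

**Lemma 6.** For $0\le n\le T$, we have $C_n\le\rho n+\Delta$ and $C_n\le F_n+\Delta$. If $\lambda_{n+1}\ge1/T$, then also $C_n\ge\rho n-\Delta$.

*Proof.* The all-void comparator has $\Lambda_t\ge0$. So (2) gives $10AH_{n+1}\le T+120A$, and hence $H_{n+1}\le T$. Step 5 then gives
$$\sum_{t\le n}\ln(1+\eta h_t)=\ln(2H_{n+1}\mu_{n+1})\le\ln(2T^2).$$
Using $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$, and $T\le A^2$, we get
$$\sum_{t\le n}h_t\le80A\ln(2T^2)+4\eta T\le\Delta-1.$$
The same bound holds for $\sum_{t\le n}g_t=C_n-\rho n$. By Lemma 5,
$$C_n-F_n=\sum_{t\le n}(h_t+u_t)-\rho S_n\le\Delta .$$
Finally, $\ln\lambda_{n+1}\le\eta\sum_{t\le n}g_t$, which gives the last claim. ∎

The stopped algorithm follows a prefix of this process and then plays $\varnothing$. So **Theorem 1(a)** follows.

If the stop occurs after round $n$, then $\rho T-1<C_n\le\rho n+\Delta$. At most $(\Delta+1)/\rho$ rounds are therefore lost. Define
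$$\hat F=F_T+2\Delta+2/\rho,\qquad \hat G=G_T+2/\rho,\qquad S=S_T.$$
Since $\Delta\ge4$,
$$\text{reward of the stopped algorithm}\ \ge\ \hat F+1-4\Delta/\rho.\tag{4}$$
It thus suffices to compare $\hat F$ with a policy whose value is within 1 of the benchmark.

**Proof of Theorem 1(b).** Take such a feasible policy $\pi$. Its per-round means $f,c$ satisfy $c\le\min\{\rho,f\}$. For the comparator $(\pi,\dots,\pi)$:

- in low rounds, $\Lambda_t=f+\lambda_t(\rho-c)+\mu_t(f-c)\ge f$;
- in high rounds, $\Lambda_t=f+p_t(\rho-c)\ge f$;
- in idle rounds, $\Lambda_t>1\ge f$.

So (2) gives $\hat F\ge V(\pi)$, and (4) finishes the proof. ∎

## 5. The competitive ratio

Assume (1), and write $a=\sqrt\alpha$. In per-round formulas we drop the subscript $t$ and write $f=\bar f_t(\pi)$ and $c=\bar c_t(\pi)$.

**Lemma 7.** For a policy $\pi$ and parameters $k,\theta,\theta'\in[0,1]$, define
$$v_t=\begin{cases}k(f-c)+(1-\lambda)\Big[\dfrac{kc}{1+\mu}+\alpha(1-k+\mu)\Big]+\lambda\rho&\text{low},\\[2mm] \big(\theta/p+\theta'(1-1/p)\big)(f-pc)+\rho p&\text{high},\\ 1&\text{idle.}\end{cases}$$
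Consider the comparator $\big(k\pi+(1-k)\pi^\circ,\ k\pi,\ \pi^\circ,\ \varnothing,\ \theta\pi,\ \theta'\pi\big)$, with all missing probability placed on $\varnothing$. If it satisfies (2), then
$$\hat F\ge1+\hat G+\sum_tv_t.\tag{5}$$

*Proof.* In high and idle rounds, $\Lambda_t\ge v_t$. Put
$$\omega_t=(1-\lambda_t)^+(1-k+\mu_t),\qquad y_t=\bar f_t(\pi^\circ)-\bar c_t(\pi^\circ).$$
In a low round, $\Lambda_t=k(f-pc)+\omega_t\bar\ell_t(\pi^\circ)+\lambda\rho$. There we also have $1-p=(1-\lambda)/(1+\mu)$ and $\bar\ell_t(\pi^\circ)\ge y_t$. Since $\omega_t=0$ in the other rounds, every round satisfies
$$\Lambda_t\ge v_t+\omega_t(y_t-\alpha).$$

Consider an epoch of scale $H$, in which $0\le1-k+\mu_t\le2H$. In one step, $(1-\lambda_t)^+$ increases by at most $\eta$ and $\mu_t$ by at most $2\eta H$. So $\omega_t\le 2H$ and $\omega_{t+1}-\omega_t\le4\eta H$ within the epoch.

Decompose the superlevel sets of $\omega$ on this epoch into intervals. This writes $\omega$ as a nonnegative combination of interval indicators. The coefficients sum to the first value of $\omega$ plus its upward increments. By (1), the sum of $\omega_t(y_t-\alpha)$ over the epoch is at least
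$$-D(2H+4\eta HT)\ge-3AH,$$
where we used $DT\le A^2$ and $D\le A^2/T\le A$.

Over all epochs the loss is at most $6AH_{T+1}$, which the term $10AH_{T+1}$ in (2) covers. Since $2\Delta\ge120A+1$, (5) follows. ∎

### 5.1 Two direct bounds

Take $k=\theta=\theta'=0$. Since $\alpha\le\rho$, every round has $v_t\ge\alpha+\rho s_t$. Hence
$$\hat F\ge\hat G+\alpha T+\rho S.\tag{6}$$
This gives the term $\alpha T$ in Theorem 1(c).

Next take $\pi$ with $V(\pi)\ge\mathrm{OPT}_{\rm unc}-1$, and $k=\theta=\theta'=\min\{\rho,4\alpha/(1+\alpha)^2\}$. In high rounds, $v_t-kf=p(\rho-kc)\ge0$. In low rounds,
$$v_t-kf=(1-\lambda)\Big[\alpha(1-k+\mu)-\frac{kc\mu}{1+\mu}\Big]+\lambda(\rho-kc).$$
The square bracket is at least
$$\alpha(1+\mu)+\frac k{1+\mu}-(1+\alpha)k\ \ge\ 2\sqrt{\alpha k}-(1+\alpha)k\ \ge\ 0.$$
So $v_t\ge kf$ in all rounds, and $\hat F\ge kV(\pi)$. This gives the $\mathrm{OPT}_{\rm unc}$ term.

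### 5.2 Bounds that use the benchmark's feasibility

Fix a feasible $\pi$ with $V:=V(\pi)\ge\mathrm{OPT}-1$. Write $C^*=C(\pi)$, so that $C^*\le\min\{\rho T,V\}$.

Take $k=\theta=\theta'=1$. We claim that every round satisfies
$$v_t\ge f-c+\min\{\rho,\kappa_0\}\,c-(1-\rho)s_t.\tag{7}$$
In low rounds this follows from
$$\frac c{1+\mu}+\alpha\mu\ge c\Big(\frac1{1+\mu}+\alpha(1+\mu)-\alpha\Big)\ge\kappa_0c .$$
In high rounds, $v_t=f-c+\rho-s_t(c-\rho)$. In idle rounds, $v_t\ge f$. This proves (7). Summing it and using $C^*\le V$ gives
$$\hat F\ge\min\{\rho,\kappa_0\}V+\hat G-S.\tag{8}$$

**Lemma 8.** Suppose $0\le k\le\theta\le1$, $\ 0\le\beta\le\alpha(1-k)$, and $k+\beta\le2\sqrt{\theta\rho}$. Then the comparator with parameters $(k,\theta,0)$ gives
$$\hat F\ge kV-\theta\rho T+\beta T.$$

*Proof.* By (5) and $C^*\le\rho T$, it suffices to show $v_t\ge kf-\theta c+\beta$. In low rounds, $v_t\ge k(f-c)+\alpha(1-k)$. In idle rounds, $v_t=1\ge k+\beta$. In high rounds,
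$$v_t+\theta c=f\Big(\frac\theta p+\rho p\Big)+(1-f)\rho p\ \ge\ 2\sqrt{\theta\rho}\,f+\rho(1-f)\ \ge\ kf+\beta.\qquad∎$$

The next lemma shows how the reserve deals with the loss $S$ in (8).

**Lemma 9.** Either $\hat F\ge\kappa_0V$, or $V\le4\hat F/\rho+\chi(\hat G)$.

*Proof.* **Case 1: $G_T\ge S$.** By (8), $\hat F\ge\min\{\rho,\kappa_0\}V$, so one of the alternatives holds.

**Case 2: $\hat G>G_{\max}$.** Apply Lemma 8 with $k=\theta=\rho$ and $\beta=0$. Since $\hat G\le\hat F$ by (6),
$$V\le\frac{\hat F}\rho+\rho T\le\frac{\hat F+10\hat G}\rho\le\frac{4\hat F+7\hat G}\rho\le\frac{4\hat F}\rho+\chi(\hat G).$$

**Case 3: $G_T<S$ and $\hat G\le G_{\max}$.** Let $\tau\le T$ be the last round with $\lambda_\tau\ge1/T$. It exists because $\lambda_1=\frac12$. Lemma 6 at $n=\tau-1$ gives $\rho\tau\le F_T+2\Delta+1\le\hat F$. Put
$$m=\min\{2/\rho,\ \chi(\hat G)/S\}.$$

Every round $t>\tau$ is low, so $S_{t-1}=S$. Suppose $u_t=0$ in such a round. Failure of rule (i) means $\mu_t<2/\rho$. Then $G_{t-1}+\mu_t\le\hat G\le G_{\max}$, so failure of rule (ii) gives $\mu_tS<\chi(\hat G)$. Hence $\mu_t\le m$.

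If instead $u_t=1$, we use $c/(1+\mu_t)+\mu_t\ge c$. In both cases, with $k=\theta=\theta'=1$ and $\lambda_t<1/T$,
$$v_t+\mu_tu_t\ge f-c+\frac c{1+m}-\frac1T\qquad(t>\tau).$$
For $t\le\tau$, (7) gives $v_t\ge f-c-(1-\rho)s_t$.

The policy $\pi$ spends at least $C^*-\tau$ after round $\tau$, and $\hat G\ge\sum_{t>\tau}\mu_tu_t$. So (5) and $V\ge C^*$ give
$$\hat F+(1-\rho)S\ \ge\ V-C^*+\frac{C^*-\tau}{1+m}\ \ge\ \frac{V-\tau}{1+m}.$$
Therefore
$$V\le\tau+\big(\hat F+(1-\rho)S\big)+m\hat F+mS.$$
By (6), $S\le\hat F/\rho$. The four terms are thus at most $\hat F/\rho$, $\hat F/\rho$, $2\hat F/\rho$ and $\chi(\hat G)$, respectively. ∎

### 5.3 Completing the proof of Theorem 1(c)

By (4), it remains to show $\hat F\ge\kappa V$. From (6), $\hat F\ge\hat G+\alpha T\ge2a\sqrt{T\hat G}$. The second alternative of Lemma 9 therefore implies
$$V\le\frac{\hat F}{4a}+\frac{11\hat F-7\alpha T}{\rho}.\tag{9}$$

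**Large budgets.** If $\rho\ge44a$, then (9) gives $\hat F\ge2aV$. So $\hat F\ge\kappa_0V$ under either alternative. If $\rho=1$, there are no high rounds, so $S=0$ and (8) gives the same conclusion.

**Small budgets.** If $\rho\le a/3$, take
$$k=\frac{2a+a^2}{(1+a)^2}=1-\frac1{(1+a)^2},\qquad\beta=\alpha(1-k)=\frac{a^2}{(1+a)^2},\qquad\theta=\frac\beta\rho.$$
Then $\theta\le\alpha/\rho\le1$ and $k/\theta=\rho(2+a)/a\le1$. Also $k+\beta=2a/(1+a)=2\sqrt{\theta\rho}$. Lemma 8 gives $\hat F\ge kV$.

**All other budgets.** Here $\rho>a/3$, and we must show $\hat F\ge aV/3$. This follows from (6) if $a\ge1/3$. It also follows from the first alternative of Lemma 9, since $\kappa_0\ge a$. So assume $a<1/3$ and (9).

Put $Y=V-3\hat F/(4a)$. Lemma 8 applies with $k=\theta=4a/3\le4\rho$ and $\beta=0$, and gives $Y\le\rho T$. Inequality (9) gives $Y\le(11\hat F-7\alpha T)/\rho$. If $Y>0$, multiplying these bounds yields
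$$Y^2\le11\hat FT-7a^2T^2\le\frac{121}{28}\cdot\frac{\hat F^2}{a^2}.$$
In every case, $V\le\big(\frac34+\sqrt{121/28}\big)\hat F/a\le3\hat F/a$. ∎

**Proof of Corollary 2.** Run the algorithm with $\rho$ replaced by 1, and stop when less than one unit of the true budget remains. Part (a) still holds. If the algorithm never stops, Theorem 1(c) gives reward at least $\kappa_0\mathrm{OPT}-4\Delta$, because relaxing the budget only raises the benchmark. If it stops, (a) gives reward at least $\rho T-1-\Delta\ge\rho\,\mathrm{OPT}-4\Delta$. ∎

## 6. Proof of Theorem 3

We describe actions by pairs (reward, cost), and again write $a=\sqrt\alpha$. Each instance has a *safe* action equal to $(\alpha,0)$ in every round. Unspecified values are $(0,0)$. In each instance used to bound a ratio, every action has $f-c\le\alpha$ in the last round, so the Slater parameter is exactly $\alpha$.

**Fact A.** On these instances, an admissible algorithm has $\mathbb E[C_n-F_n]\le o(T)$ for every prefix length $n$.

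*Proof.* After round $n$, change the safe action to $(\varepsilon,0)$, where $0<\varepsilon\le\alpha$, and all other actions to $(0,0)$. The first $n$ decisions are unaffected, and the Slater parameter is at least $\varepsilon$. Admissibility gives $\mathbb E[C_n-F_n]\le\varepsilon T+o(T)$. This holds for every such $\varepsilon$. ∎

**Fact B.** Suppose an instance begins with identical rounds that offer a *paced* action $(v,\rho)$ with $v\ge\rho$. Suppose this action uniquely maximizes $f-\gamma c$ for some $\gamma\ge0$. Then an admissible no-regret algorithm plays other actions in these rounds only $o(T)$ times in expectation.

*Proof.* Extend these rounds to a time-invariant instance, on which $\mathrm{OPT}\ge vT$. Let $\sigma>0$ be the gap in $f-\gamma c$, and let $N$ count the plays of other actions. Then
$$F_T\le\gamma C_T+(v-\gamma\rho)T-\sigma N\le vT-\sigma N.$$
Having no regret forces $\mathbb EN=o(T)$. ∎

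**Part (a).** A *risky* action equals $(1-a+\alpha,1)$ in the first $n=\lfloor aT\rfloor$ rounds and $(\alpha,0)$ afterwards. Always playing it costs $n\le\rho T$ and earns $\alpha T+(1-a)n\ge n$. So $\mathrm{OPT}\ge n$.

Let $z$ be the expected number of risky plays in the first $n$ rounds. Then
$$\mathbb E[C_n-F_n]\ge(a-\alpha)z-\alpha(n-z)=az-\alpha n.$$
Fact A gives $z\le\alpha T+o(T)$. Hence
$$\mathbb EF_T\le\alpha T+(1-a)z\le\alpha(2-a)T+o(T),$$
and $r(\alpha)\le a(2-a)=\kappa_0$.

**Part (b).** Let $v=\alpha+(1-\alpha)a$, so that $\rho\le a\le v<1$. In the first $\lfloor aT\rfloor$ rounds, offer a risky action $(1,\rho/a)$ and a paced action $(v+\varepsilon,\rho)$, with $\varepsilon>0$ small. Afterwards both equal $(\alpha,0)$.

Always playing the risky action is feasible, so $\mathrm{OPT}\ge vT-1$. Fact B applies with $\gamma=(1-\alpha)a/\rho$ and gives
$$\mathbb EF_T\le\big(a(v+\varepsilon)+(1-a)\alpha\big)T+o(T).$$
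Letting $\varepsilon\to0$,
$$r(\alpha)\le\frac{a(2-a^2)}{1+a-a^2}=\kappa_0-\frac{a^2(1-a)^2}{1+a-a^2}<\kappa_0.$$

**Part (c).** Let $\varepsilon=a^{1/4}$ be small, and put $m_1=1$ and $m_2=3/2$. We first let $T\to\infty$ with $\alpha$ fixed, and omit the $o(T)$ terms. There are two risky actions, and the instance starts with three consecutive blocks.

- Block 0 has $\lceil a\varepsilon T\rceil$ rounds. Both risky actions equal $(1,1-\varepsilon)$, and a paced action equals $(\alpha+\rho/(1-\varepsilon),\ \rho)$.
- Block $j\in\{1,2\}$ has $\lfloor m_jaT\rfloor$ rounds. Risky action $j$ equals $(1-\varepsilon^2/m_j,\ 1)$.

This is instance 2. Instance 1 is the same, except that only the safe action is nonzero in block 2.

In instance $j$, always playing risky action $j$ meets the ROI constraint. Mixing it with probability $O(\varepsilon)$ on $\varnothing$ also meets the budget $\frac32aT$. So $\mathrm{OPT}_j\ge(1-O(\varepsilon))m_jaT$.

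Fact B applies to block 0 with $\gamma=(1-\alpha)/(1-\varepsilon)$. In that block the algorithm therefore has expected reward $O(\varepsilon\alpha T)$ and expected surplus $(\frac32+O(\varepsilon))\varepsilon^2\alpha T$. The safe action adds at most $\frac52a\alpha T=O(\varepsilon^4\alpha T)$ surplus in blocks 1 and 2.

Let $z_j$ be the expected number of plays of risky action $j$ in block $j$ of instance 2. The number $z_1$ is the same in instance 1. Fact A at the end of block 2 gives
$$z_1+\tfrac23z_2\le\big(\tfrac32+O(\varepsilon)\big)\alpha T.$$
The expected rewards in the two instances are at most $(1+O(\varepsilon))\alpha T+z_1$ and $(1+O(\varepsilon))\alpha T+z_1+z_2$.

Average the instances with weights $\frac13$ and $\frac23$. The average reward is at most $(\frac52+O(\varepsilon))\alpha T$, and the average optimum is at least $(\frac43-O(\varepsilon))aT$. Hence $r(\alpha)\le(\frac{15}8+O(\varepsilon))a$.

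**Part (d).** Offer the action $(\frac{1+\alpha}2,1)$ in every round, so that $\mathrm{OPT}_{\rm unc}=\frac{1+\alpha}2T$. Every action satisfies
$$(1+\alpha)f\le2\alpha+(1-\alpha)(c-f).$$
Summing over rounds and using admissibility gives $\mathbb EF_T\le\frac{2\alpha}{1+\alpha}T+o(T)$. ∎

## 7. The dynamic benchmark

The proof of Theorem 1 uses the base learners only through their regret bound. Suppose adversarial inputs are seen before acting, as in [4]. Take $\mathcal X$ to be the set of action sequences, with $f_t$ and $c_t$ reading the $t$-th coordinate. Maximizing $f_t-p_tc_t$ in each round is then a base learner with $R=0$.

Theorem 1(a) and (c) therefore hold against the **dynamic** offline optimum, and the safe action may change from round to round. This improves the ratio of [4] in the case of one budget and one ROI constraint. The same applies to a value-maximizing bidder in second-price auctions, where bidding the value divided by $p_t$ maximizes $f_t-p_tc_t$ without knowledge of the competing bid.

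## References

1. M. Castiglioni, A. Celli, C. Kroer. Online learning under budget and ROI constraints via weak adaptivity. ICML 2024. arXiv:2302.01203.
2. M. Bernasconi, M. Castiglioni, A. Celli. No-regret is not enough! Bandits with general constraints through adaptive regret minimization. arXiv:2405.06575.
3. M. Bernasconi, M. Castiglioni, A. Celli, F. Fusco. Beyond primal-dual methods in bandits with stochastic and adversarial constraints. NeurIPS 2024. arXiv:2405.16118.
4. E. F. Chiefari, F. E. Stradi, M. Castiglioni, A. Marchesi. Online resource allocation with general constraints. arXiv:2605.10519, 2026.
5. M. Castiglioni, A. Celli, A. Marchesi, G. Romano, N. Gatti. A unifying framework for online optimization with long-term constraints. NeurIPS 2022.
6. A. Sinha, R. Vaze. Optimal algorithms for online convex optimization with adversarial constraints. NeurIPS 2024.
7. K. Yu, J. Lee, D. Lee. Constrained online convex optimization without Slater's condition. arXiv:2606.31480, 2026.
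8. G. Fikioris, É. Tardos. Approximately stationary bandits with knapsacks. COLT 2023. arXiv:2302.14686.
9. R. El-Yaniv, A. Fiat, R. Karp, G. Turpin. Optimal search and one-way trading online algorithms. Algorithmica 30, 2001.
10. A. Blum, Y. Mansour. From external to internal regret. JMLR 8, 2007.
11. S. Mannor, J. Tsitsiklis, J. Y. Yu. Online learning with sample path constraints. JMLR 10, 2009.
12. S. Bubeck, N. Cesa-Bianchi. Regret analysis of stochastic and nonstochastic multi-armed bandit problems. Foundations and Trends in Machine Learning 5, 2012.
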